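\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bw}{{\bf w}}
\newcommand{\be}{{\bf e}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}_h}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\Tr}{{\rm Tr}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Strong convergence by a weighted estimate]
{A short proof of strong convergence of space-time Euler schemes
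for the stochastic 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^2(\Omega)$ rates of convergence obtained by Bessaih and
Millet for the Euler and finite element discretization of the stochastic Navier-Stokes
equations on the 2D torus, with an $H^1$-valued initial condition. The scheme is compared
directly with the exact solution, and one weighted estimate covers all the elements and noises
they consider. The rates also improve. For a bounded diffusion coefficient and any viscosity,
the mean square error is $O\big((k+h^2)^\gamma\big)$ for every $\gamma<1$ if the noise or the
elements are divergence free, and $O\big((k+h^2/k)^\gamma\big)$ in general.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Error bounds for discretizations of parabolic SPDEs usually come from an energy inequality and
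Gronwall's lemma. If the drift is globally Lipschitz or monotone, this inequality has
deterministic coefficients and one can take expected values. A quadratic drift produces a random
coefficient which is correlated with the error. The usual remedy, which goes back to
J.~Printems \cite{Pri}, is to work on an event where this coefficient is bounded. It leads to
rates of convergence in probability.

We consider the stochastic Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=G(u)\,\dot W,\qquad \dv u=0
\qquad\mbox{in }(0,T)\times D,
\end{equation}
where $D$ is the two-dimensional torus of side $L$, $\nu>0$, $W$ is a Wiener process, $G$ is
Lipschitz and $u(0)=u_0$ is $H^1$-valued. They are discretized by a linearly implicit Euler
scheme with step $k$ and by mixed finite elements with mesh size $h$.

For this scheme, convergence was studied in \cite{BCP}, and rates in probability were proved in
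\cite{CP,BD}; see the survey \cite{BPW}. H.~Bessaih and A.~Millet obtained strong, that is
$L^2(\Omega)$, rates for the time discretization in \cite{BM1} and for the space-time scheme in
\cite{BM2}. Let $\varphi$ stand for $k+h^2$, plus a pressure term in the case of general
elements. By \cite{BM2}, the mean square error is bounded by a negative power of $|\ln\varphi|$.
When $G$ is bounded (as in \cite{BM2}, we then call the noise \emph{additive}), it is bounded by
$C\exp(-\gamma\sqrt{|\ln\varphi|})$ for general elements. For divergence-free elements it is
bounded by a power of $\varphi$ which depends on $\nu$, $T$ and the noise. The proof passes
through the time discretization. It uses a localized error analysis for each of the two
discretization steps, and exponential moments of both the solution and the time scheme.

For constant $G$, the same authors later gave a pathwise argument \cite{BM3}. It yields almost
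optimal rates when the noise is small in terms of $\nu$ and $T$, and it relies on the
cancellation of the noise in the error equation. For the time discretization with multiplicative
noise, X.~Feng and L.~Vo \cite{FV} combine exponential estimates with a stochastic Gronwall lemma.
\smallskip

We deduce all the strong convergence theorems of \cite{BM2} from one inequality. Let $X$ be the
squared error, and let $\eta$ be $k+h^2$ plus a multiple of $h^2/k$, which vanishes if the noise
or the elements are divergence free. Then for \emph{every} $\epsilon>0$ and $\theta\in(0,1)$,
\begin{equation}\label{intro}
\EE\Big[\exp\Big(-\epsilon\int_0^T|\Delta u(s)|^2_{L^2}\,ds\Big)X\Big]
\le C\,\eta^\theta\,|\ln\eta| .
\end{equation}
The proof rests on three observations.
\begin{itemize}
\item If the scheme is compared with the projection of $u$ itself, all the nonlinear terms but
one are consistency errors. This includes the term due to the divergence of the discrete
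velocity, which is responsible for the slower rates of \cite{BM2} for general elements.
\item In the remaining term, the random coefficient can be taken equal to
$\epsilon|\Delta u|_{L^2}^2$, and it multiplies only the error at the previous step. Since
$\epsilon$ is arbitrary, no constant has to be tracked.
\item The weighted error is a supermartingale up to the consistency errors. A maximal inequality
then replaces the localized Gronwall arguments.
\end{itemize}
Markov's inequality turns \eqref{intro} into a logarithmic rate in general, and into the rate
$\eta^\gamma$ for every $\gamma<1$ for an additive noise, with no smallness condition.

These tools have earlier sources. Exponential weights are classical in uniqueness proofs for
\eqref{NS}; see \cite{Sch}. The arbitrarily small coefficient in the exponent is the device used
by M.~Hairer and J.~Mattingly \cite[Lemma 4.10]{HM} for the linearized flow. The maximal
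inequality is that of E.~Lenglart \cite{Len}, which is also the mechanism behind stochastic
Gronwall lemmas such as \cite{KS}. What we add is the way they are combined for the fully discrete
scheme. No error estimate is quoted from the literature. We use the well-posedness of \eqref{NS},
standard approximation properties of finite elements and textbook inequalities. The a priori
bounds of \cite{CP} for the time scheme are needed only to restate our result in terms of the
pressure of that scheme.
\smallskip

Section \ref{s2} contains the assumptions and the properties of $u$ that we need. In section
\ref{s3} we describe the scheme and estimate the error over one time step. Section \ref{s4} proves
\eqref{intro}. In section \ref{s5} we deduce the strong rates and recover the theorems of
\cite{BM2}. The moment bounds are proved in the Appendix.

Constants $C$ may vary from line to line. They may depend on the data and on fixed parameters
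such as $p,\epsilon,\theta,\gamma$, but never on $k$ or $h$.

\section{Notations and preliminary results}\label{s2}

All vector fields are periodic with mean zero; $\LL^p$ and $\WW^{m,2}$ are the corresponding
Lebesgue and Sobolev spaces. We write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner product
and norm, and $\|v\|:=|\nabla v|$, which is an equivalent norm on $\WW^{1,2}$. The norm of
$L^p(\Omega)$ is denoted by $[\,\cdot\,]_p$. Let $H$ be the space of divergence-free fields in
$\LL^2$, $V:=H\cap\WW^{1,2}$, and $A:=-\Delta$ with ${\rm Dom}(A)=H\cap\WW^{2,2}$. The Leray
projection $\bP:\LL^2\to H$ is a contraction for both $|\cdot|$ and $\|\cdot\|$, and the range of
$I-\bP$ consists of gradients. For $v\in\WW^{1,2}$ and $z\in{\rm Dom}(A)$, the
Gagliardo-Nirenberg and Poincar\'e inequalities give
\begin{equation}\label{GN}
\|v\|_{\LL^4}^2\le C|v|\,\|v\|\le C\|v\|^2,\qquad \|\nabla z\|_{\LL^4}\le C|Az|,\qquad
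|(z\cdot\nabla)z|\le C\|z\|\,|Az| .
\end{equation}
For $v_i\in\WW^{1,2}$ set $b(v_1,v_2,v_3):=\int_D(v_1\cdot\nabla)v_2\cdot v_3\,dx$ and
\begin{equation}\label{btilde}
\tilde b(v_1,v_2,v_3):=b(v_1,v_2,v_3)+\tfrac12(\dv v_1,v_2\cdot v_3)
=\tfrac12\big[b(v_1,v_2,v_3)-b(v_1,v_3,v_2)\big].
\end{equation}
Then
\begin{equation}\label{bbound}
\tilde b(v_1,v_2,v_2)=0,\qquad
|b(v_1,v_2,v_3)|+|\tilde b(v_1,v_2,v_3)|\le C\|v_1\|_{\LL^4}\|v_2\|\,\|v_3\| .
\end{equation}
On the torus we also have $b(z,z,Az)=0$ for $z\in{\rm Dom}(A)$; see \cite[Lemma 3.1]{Tem}.

Let $W$ be an $(\cF_t)$-Wiener process in a separable Hilbert space $K$, with trace-class
covariance $Q$. For a bounded operator $F$ from $K$ to $L^2$, let $|F|_Q$ be the Hilbert-Schmidt
norm of $FQ^{1/2}$, so that $|F|_Q^2\le\Tr Q\,\|F\|^2_{{\mathcal L}(K,L^2)}$. We always assume the
first of the following two conditions.
\smallskip

\noindent{\bf Condition (G1)} The map $G:\LL^2\to{\mathcal L}(K,\WW^{1,2})$ satisfies
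\begin{align*}
\|G(v)-G(v')\|^2_{{\mathcal L}(K,\LL^2)}&\le L_1|v-v'|^2,&& v,v'\in\LL^2,\\
\|G(v)\|^2_{{\mathcal L}(K,\WW^{1,2})}&\le K_0+K_1\|v\|^2,&& v\in\WW^{1,2}.
\end{align*}
{\bf Condition (G2)} In addition, $G(v)$ maps $K$ into $V$ for every $v\in H$.
\smallskip

The noise is called additive if $K_1=0$; $G$ need not be constant. In \cite{BM2}, a coefficient
satisfying (G2) is only given on $H$. It has to be extended before it can be evaluated at a
discrete velocity. Any extension satisfying (G1), such as $G\circ\bP$, is allowed here.

Throughout, $p\ge4$ is a fixed real number and $u_0\in L^{2p}(\Omega;V)$ is $\cF_0$-measurable.
We use the following classical result.

\begin{theorem}[{\cite[Lemma 2.1]{CP}, \cite[Theorem 4.1]{BBM}}]\label{wp}
There is a unique adapted process $u$, with paths in $C([0,T];V)\cap L^2(0,T;{\rm Dom}(A))$, such
that $u(0)=u_0$ and
\begin{equation}\label{eq-u}
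du+\big[\nu Au+\bP(u\cdot\nabla)u\big]dt=\bP G(u)\,dW .
\end{equation}
Moreover $\EE\big(\sup_{t\le T}\|u(t)\|^{2p}\big)<\infty$.
\end{theorem}

Set
\[
Y_t:=\int_0^t|Au(s)|^2ds,\qquad Z_u:=1+\sup_{t\le T}\|u(t)\|^2+Y_T .
\]
By \eqref{GN}, $\int_0^T|(u\cdot\nabla)u|^2ds\le CZ_u^2$. The next lemma is proved in the Appendix.

\begin{lemma}\label{mom-u}
We have $\EE(Z_u^p)<\infty$. If $K_1=0$ and $\EE\exp(\gamma_0\|u_0\|^2)<\infty$ for some
$\gamma_0>0$, then $\EE\exp(\alpha Y_T)<\infty$ for some $\alpha>0$.
\end{lemma}

For $N\ge1$ let $k:=T/N$, $t_l:=lk$, $I_l:=(t_{l-1},t_l]$ and $\Delta_lW:=W(t_l)-W(t_{l-1})$. We
need the time regularity of $u$ only in an averaged form; \cite{BM3} contains a similar bound,
with an arbitrarily small loss in the exponent.

\begin{lemma}\label{incr}
Let $\Theta:=\sum_{l=1}^N\int_{I_l}\big(\|u(s)-u(t_l)\|^2+\|u(s)-u(t_{l-1})\|^2\big)ds$. Then
$[\Theta]_2\le Ck$.
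\end{lemma}

\begin{proof}
For $s\le t\le s+k$, the mild form of \eqref{eq-u} reads
\[
u(t)-u(s)=\big(e^{-\nu(t-s)A}-I\big)u(s)-\int_s^te^{-\nu(t-r)A}\bP(u\cdot\nabla)u\,dr+J(s,t),
\]
where $J(s,t):=\int_s^te^{-\nu(t-r)A}\bP G(u)\,dW$. The Burkholder-Davis-Gundy inequality gives
$\EE\|J(s,t)\|^4\le Ck^2$. Expand the other two terms in eigenfunctions of $A$. Since
$(1-e^{-x})^2\le x$ and $\mu\int_0^\infty e^{-2\nu\mu r}dr=\frac1{2\nu}$, we obtain
\[
\|u(t)-u(s)\|^2\le Ck|Au(s)|^2+C\int_s^t|(u\cdot\nabla)u|^2dr+3\|J(s,t)\|^2 .
\]
Let $\tau:[0,T]\to[0,T]$ be a Borel map with $s\le\tau(s)\le s+k$. Take $t=\tau(s)$ and integrate
in $s$. The Fubini theorem and Minkowski's inequality yield
\[
\Big[\int_0^T\|u(\tau(s))-u(s)\|^2ds\Big]_2\le Ck\,[Z_u^2]_2+Ck\le Ck .
\]
Choosing $\tau=t_l$ on $I_l$ bounds the first half of $\Theta$. In the second half, the term
$l=1$ is at most $4kZ_u$. For $l\ge2$ and $s\in I_l$, compare both $u(s)$ and $u(t_{l-1})$ with
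$u(s-k)$, and use the previous choice of $\tau$ together with $\tau(s)=(s+k)\wedge T$.
\end{proof}

\section{Space-time discretization}\label{s3}

\subsection{The finite element spaces}
The setting is that of \cite{CP,BM2}. On a quasi-uniform triangulation of $D$ with mesh size $h$,
let $\HH_h\subset\WW^{1,2}$ and $L_h$ be spaces of piecewise polynomial velocities and pressures
which satisfy the discrete LBB condition. Let
\[
\VV_h:=\{\Phi\in\HH_h:\ (\dv\Phi,\Lambda)=0\ \mbox{ for all }\Lambda\in L_h\},
\]
and let $\bQ$ be the orthogonal projection of $\LL^2$ onto $\VV_h$. The elements are called
divergence free if $\VV_h\subset V$, as for the Scott-Vogelius pair. We only use the inverse
inequality $\|\Phi\|\le Ch^{-1}|\Phi|$ on $\HH_h$ and the standard estimates (see \cite{HR})
\begin{equation}\label{approx}
|z-\bQ z|\le Ch\|z\|,\qquad \|z-\bQ z\|\le Ch|Az|,\qquad
\inf_{\Lambda\in L_h}|f-\Lambda|\le Ch|\nabla f| .
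\end{equation}
They hold respectively for $z\in V$, for $z\in{\rm Dom}(A)$, and for scalar $f\in H^1(D)$ with
mean zero.

\begin{lemma}\label{FE}
Let $\theta\in(0,1)$, $z\in V$, $\Phi\in\VV_h$, $g\in\LL^2$ and $v,v'\in\WW^{1,2}$. Then
\begin{align}
\|\bQ z\|&\le C\|z\|,\label{stab}\\
\big|\big((I-\bP)g,\Phi\big)\big|&\le Ch\,|(I-\bP)g|\,\|\Phi\|,\label{grad}\\
|(\dv\Phi,v\cdot v')|&\le Ch^\theta\|\Phi\|\,\|v\|\,\|v'\|.\label{div}
\end{align}
\end{lemma}

\begin{proof}
Let $\bar z$ be the part of $z$ with Fourier frequencies at most $1/h$. The inverse inequality and
\eqref{approx} give $\|\bQ z\|\le Ch^{-1}|z-\bar z|+Ch|A\bar z|+\|\bar z\|\le C\|z\|$.

Since $\dv\Phi$ is orthogonal to $L_h$ and to constants, we have
$|(\dv\Phi,f)|\le Ch\|\Phi\|\,|\nabla f|$ for all $f\in H^1(D)$. This proves \eqref{grad}.
Interpolating with $|(\dv\Phi,f)|\le C\|\Phi\|\,|f|$ gives
$|(\dv\Phi,f)|\le Ch^\theta\|\Phi\|\,\|f\|_{H^\theta}$. Finally, for $r=\frac2{2-\theta}<2$, the
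Sobolev and H\"older inequalities imply
$\|v\cdot v'\|_{H^\theta}\le C\|v\cdot v'\|_{W^{1,r}}\le C\|v\|\,\|v'\|$.
\end{proof}

\subsection{The scheme}
Let $\bU^0$ be an $\cF_0$-measurable, $\HH_h$-valued random variable such that
\begin{equation}\label{U0}
\EE|u_0-\bU^0|^2\le Ch^2,\qquad \EE\|\bU^0\|^2\le C,\qquad \EE|\bU^0|^{2p}\le C .
\end{equation}
{\bf Algorithm.} {\it For $l=1,\dots,N$, find $\bU^l\in\VV_h$ such that for all $\Phi\in\VV_h$,}
\begin{equation}\label{scheme}
(\bU^l-\bU^{l-1},\Phi)+\nu k(\nabla\bU^l,\nabla\Phi)+k\,\tilde b(\bU^{l-1},\bU^l,\Phi)
=\big(G(\bU^{l-1})\Delta_lW,\Phi\big).
\end{equation}
By \eqref{bbound} this linear problem is coercive, so it defines a unique adapted sequence. This
sequence is the velocity in Algorithms 1 and 2 of \cite{BM2}. We want to estimate
\[
X:=\max_{0\le l\le N}|u(t_l)-\bU^l|^2+k\sum_{l=1}^N\|u(t_l)-\bU^l\|^2
\]
in terms of
\begin{equation}\label{eta}
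\eta:=\begin{cases}k+h^2&\mbox{if }\VV_h\subset V,\\
k+h^2+\sigma h^2/k&\mbox{otherwise,}\end{cases}
\qquad\mbox{where }\ \sigma:=\EE\int_0^T|(I-\bP)G(u(s))|_Q^2\,ds .
\end{equation}
The constant $\sigma$ is finite, and it vanishes under (G2). We assume from now on that
$\eta\le\frac12$. The only a priori bound needed for the scheme is its energy estimate (compare
\cite[Lemma 3.1]{BCP}), which we prove in the Appendix.

\begin{lemma}\label{mom-U}
Let $Z:=Z_u+\max_{0\le l\le N}|\bU^l|^2+k\sum_{l=1}^N\|\bU^l\|^2$. Then $\EE(Z^p)\le C$.
\end{lemma}

Note that $X\le CZ$ and $Y_T\le Z$. Set $\bw^l:=\bQ u(t_l)$, $\be^l:=\bw^l-\bU^l$, and
\[
\delta(s):=\|u(s)-\bw^l\|+\|u(s)-\bw^{l-1}\|\qquad\mbox{for }s\in I_l .
\]
By \eqref{stab}, the quantities $\|\bw^l\|^2$, $|\be^l|^2$ and $\delta(s)^2$ are bounded by $CZ$.
Inserting $\bQ u(s)$ in both terms of $\delta$ and using \eqref{approx} and \eqref{stab}, we get
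$\int_0^T\delta^2ds\le C(h^2Z+\Theta)$. Since $p\ge4$, Lemmas \ref{incr} and \ref{mom-U} imply
\begin{equation}\label{consist}
\EE\Big(Z^2\int_0^T\delta^2ds\Big)\le Ch^2\,\EE(Z^3)+C[Z^2]_2[\Theta]_2\le C(k+h^2).
\end{equation}

\subsection{The error over one time step}
Let $\xi_l:=\int_{I_l}\big[G(u(s))-G(\bU^{l-1})\big]dW(s)$.

\begin{lemma}\label{step}
Fix $\epsilon>0$ and $\theta\in(0,1)$, and set $a_l:=\epsilon(Y_{t_l}-Y_{t_{l-1}})$. There exist a
constant $c_1>0$, independent of $k$ and $h$, and random variables $r_l\ge0$ with
$\EE\sum_{l=1}^Nr_l\le C\eta^\theta$, such that if $c_1k\le\frac12$, then for $l=1,\dots,N$
\begin{equation}\label{one-step}
|\be^l|^2+\nu k\|\be^l\|^2\le\exp(a_l+2c_1k)
\Big[|\be^{l-1}+\xi_l|^2+|\xi_l|^2+\frac{\nu k}2\|\be^{l-1}\|^2+r_l\Big].
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{eq-u} over $I_l$, test it with $\Phi=\be^l\in\VV_h$ and subtract \eqref{scheme}.
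We have $(u(t_j),\be^l)=(\bw^j,\be^l)$ for every $j$, and
$\tilde b(\bU^{l-1},\bU^l,\be^l)=\tilde b(\bU^{l-1},\bw^l,\be^l)$ by \eqref{bbound}. Hence, with
$u=u(s)$,
\begin{align*}
b(u,u,\be^l)-\tilde b(\bU^{l-1},\bU^l,\be^l)={}&b(u-\bU^{l-1},u,\be^l)
+\tilde b(\bU^{l-1},u-\bw^l,\be^l)\\
&-\tfrac12(\dv\bU^{l-1},u\cdot\be^l).
\end{align*}
Writing $u-\bU^j=(u-\bw^j)+\be^j$ for $j=l-1,l$, we arrive at
\begin{equation}\label{identity}
|\be^l|^2+\nu k\|\be^l\|^2=(\be^{l-1}+\xi_l,\be^l)-T_1-T_2+T_3+T_4,
\end{equation}
where
\begin{align*}
T_1&:=\int_{I_l}b(\be^{l-1},u,\be^l)\,ds,\\
T_2&:=\int_{I_l}\Big[\nu\big(\nabla(u-\bw^l),\nabla\be^l\big)+b(u-\bw^{l-1},u,\be^l)
+\tilde b(\bU^{l-1},u-\bw^l,\be^l)\Big]ds,\\
T_3&:=\frac12\int_{I_l}(\dv\bU^{l-1},u\cdot\be^l)\,ds,\\
T_4&:=(\zeta_l,\be^l),\qquad
\zeta_l:=(I-\bP)\Big[\int_{I_l}(u\cdot\nabla)u\,ds-\int_{I_l}G(u)\,dW\Big].
\end{align*}

\noindent{\bf Part 1: The quadratic term.}
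H\"older's inequality with exponents $2,4,4$, \eqref{GN} and Young's inequality give
\begin{align*}
|T_1|&\le C\int_{I_l}|\be^{l-1}|\,|Au|\,\|\be^l\|_{\LL^4}\,ds
\le\frac{a_l}4|\be^{l-1}|^2+\frac{Ck}\epsilon|\be^l|\,\|\be^l\|\\
&\le\frac{\nu k}8\|\be^l\|^2+\frac{a_l}4|\be^{l-1}|^2+\frac{c_1k}2|\be^l|^2
\end{align*}
for some $c_1$ which depends only on $\epsilon$, $\nu$ and $L$.
\smallskip

\noindent{\bf Part 2: The consistency term.}
By \eqref{GN} we have
\[
\|\bU^{l-1}\|_{\LL^4}\le\|\bw^{l-1}\|_{\LL^4}+\|\be^{l-1}\|_{\LL^4}
\le CZ^{1/2}+CZ^{1/4}\|\be^{l-1}\|^{1/2}.
\]
Use \eqref{bbound}, then $\delta\le CZ^{1/4}\delta^{1/2}$, and finally Young's inequality, with
exponents $2,4,4$ for the second product. This yields
\begin{align*}
|T_2|&\le C\int_{I_l}\|\be^l\|\Big(Z^{1/2}\delta+\|\be^{l-1}\|^{1/2}(Z\delta)^{1/2}\Big)ds\\
&\le\frac{\nu k}8\|\be^l\|^2+\frac{\nu k}4\|\be^{l-1}\|^2+CZ^2\int_{I_l}\delta^2ds .
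\end{align*}

\noindent{\bf Part 3: The divergence term.}
Set $\kappa_1:=\|\bU^0\|_{\LL^4}$ and $\kappa_l:=h^\theta\|\bU^{l-1}\|$ for $l\ge2$. For $l\ge2$
we apply \eqref{div}. For $l=1$, where $\bU^0$ need not belong to $\VV_h$, we apply \eqref{btilde}
and \eqref{bbound}. In both cases
\[
|T_3|\le Ck\,\kappa_lZ^{1/2}\|\be^l\|\le\frac{\nu k}8\|\be^l\|^2+CkZ\kappa_l^2 .
\]
Moreover, by \eqref{GN}, \eqref{U0} and the Cauchy-Schwarz inequality,
\begin{equation}\label{sum3}
\EE\sum_lkZ\kappa_l^2\le Ck\,\EE\big(Z^{3/2}\|\bU^0\|\big)+h^{2\theta}\,\EE(Z^2)
\le C(k+h^{2\theta}).
\end{equation}

\noindent{\bf Part 4: The pressure term.}
If $\VV_h\subset V$, then $T_4=0$ and we replace $\zeta_l$ by $0$. Otherwise \eqref{grad} implies
\[
|T_4|\le Ch|\zeta_l|\,\|\be^l\|\le\frac{\nu k}8\|\be^l\|^2+C\frac{h^2}k|\zeta_l|^2,
\]
and the Cauchy-Schwarz inequality and the It\^o isometry give
\begin{equation}\label{sum4}
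\EE\sum_l\frac{h^2}k|\zeta_l|^2\le2h^2\,\EE\int_0^T|(u\cdot\nabla)u|^2ds+2\sigma\frac{h^2}k
\le C\eta .
\end{equation}

\noindent{\bf Conclusion.}
Let $r_l:=C\big(Z^2\int_{I_l}\delta^2ds+kZ\kappa_l^2+\frac{h^2}k|\zeta_l|^2\big)$ with $C$ large
enough. By \eqref{consist}, \eqref{sum3} and \eqref{sum4}, $\EE\sum_lr_l\le C\eta^\theta$. Multiply
\eqref{identity} by $2$, use $2(x,y)\le|x|^2+|y|^2$ and insert the four estimates:
\[
(1-c_1k)|\be^l|^2+\nu k\|\be^l\|^2\le|\be^{l-1}+\xi_l|^2+\frac{a_l}2|\be^{l-1}|^2
+\frac{\nu k}2\|\be^{l-1}\|^2+r_l .
\]
Since $\frac12|\be^{l-1}|^2\le|\be^{l-1}+\xi_l|^2+|\xi_l|^2$, the right hand side is at most
$1+a_l$ times the bracket in \eqref{one-step}. It remains to note that $1+a_l\le\exp(a_l)$ and
that $1-c_1k\ge\exp(-2c_1k)$ for $c_1k\le\frac12$.
\end{proof}

\section{Convergence in probability and the weighted estimate}\label{s4}

The coefficient $a_l$ is not $\cF_{t_{l-1}}$-measurable. This does no harm, because in
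\eqref{one-step} it multiplies the whole right hand side, so that a weight cancels it exactly.

\begin{prop}\label{weighted}
Let $\epsilon>0$, $\theta\in(0,1)$ and $\Gamma:=\exp(-\epsilon Y_T)X$. Then
\begin{equation}\label{w-est}
\sup_{\lambda>0}\lambda\,\PP(\Gamma>\lambda)\le C\eta^\theta
\qquad\mbox{and}\qquad\EE(\Gamma)\le C\eta^\theta|\ln\eta| .
\end{equation}
\end{prop}

\begin{proof}
If $c_1k>\frac12$, then $\eta$ is bounded below and \eqref{w-est} follows from $\Gamma\le CZ$.
Suppose that $c_1k\le\frac12$, and let $\EE_l$ denote the conditional expectation given
$\cF_{t_l}$. Set $c_2:=4L_1\Tr Q$. We have $\EE_{l-1}\xi_l=0$ and
$|u(s)-\bU^{l-1}|^2\le2|\be^{l-1}|^2+C\delta(s)^2$ on $I_l$. Hence the It\^o isometry and (G1) give
\begin{equation}\label{noise}
\EE_{l-1}\big(|\be^{l-1}+\xi_l|^2+|\xi_l|^2\big)
\le(1+c_2k)|\be^{l-1}|^2+C\,\EE_{l-1}\int_{I_l}\delta^2ds .
\end{equation}
Define the non-negative, adapted and integrable sequences
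\[
\rho_n:=\exp\big(-\epsilon Y_{t_n}-(2c_1+c_2)t_n\big),\qquad
S_n:=\rho_n\Big(|\be^n|^2+\frac{\nu k}2\|\be^n\|^2\Big)
+\frac{\nu k}2\sum_{l=1}^n\rho_l\|\be^l\|^2 .
\]
Multiply \eqref{one-step} by $\rho_l$. The factor
$\rho_l\exp(a_l+2c_1k)=\rho_{l-1}\exp(-c_2k)$ is $\cF_{t_{l-1}}$-measurable and at most $1$. Thus
\eqref{noise} implies
\[
\EE_{l-1}\Big[\rho_l\big(|\be^l|^2+\nu k\|\be^l\|^2\big)\Big]
\le\rho_{l-1}\Big(|\be^{l-1}|^2+\frac{\nu k}2\|\be^{l-1}\|^2\Big)+\EE_{l-1}r_l',
\]
where $r_l':=r_l+C\int_{I_l}\delta^2ds$. In other words,
$\EE_{l-1}(S_l-S_{l-1})\le\EE_{l-1}r_l'$. Furthermore, $\EE S_0\le C(k+h^2)$ by \eqref{approx},
\eqref{stab} and \eqref{U0}. Let $\tau$ be the first $n$ such that $S_n>\lambda$, and $\tau:=N$ if
there is none. Since $\{\tau\ge l\}\in\cF_{t_{l-1}}$,
\begin{equation}\label{maximal}
\lambda\,\PP\big(\max_nS_n>\lambda\big)\le\EE S_\tau\le\EE S_0+\EE\sum_{l=1}^Nr_l'
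\le C\eta^\theta .
\end{equation}

Now $u(t_l)-\bU^l=(u(t_l)-\bw^l)+\be^l$, where $|u(t_l)-\bw^l|^2\le Ch^2Z$ and
$\|u(t_l)-\bw^l\|\le\|u(t_l)-u(s)\|+\delta(s)$ for $s\in I_l$. Since
$\rho_n\ge\rho_N\ge C^{-1}\exp(-\epsilon Y_T)$, we deduce
\[
\Gamma\le C\max_nS_n+C\Big(h^2Z+\Theta+\int_0^T\delta^2ds\Big).
\]
The last term has expected value at most $C\eta$. So \eqref{maximal} and Markov's inequality prove
the first estimate. For the second one, use $\EE(\Gamma^2)\le C\,\EE(Z^2)\le C$ to get
\[
\EE(\Gamma)=\int_0^\infty\PP(\Gamma>\lambda)\,d\lambda
\le\eta+C\eta^\theta\int_\eta^{1/\eta}\frac{d\lambda}\lambda
+C\int_{1/\eta}^\infty\frac{d\lambda}{\lambda^2}\le C\eta^\theta|\ln\eta| .\qedhere
\]
\end{proof}

\section{Convergence in $L^2(\Omega)$}\label{s5}

\subsection{Multiplicative and additive noise}
We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ satisfy (G1), let $u_0\in L^{2p}(\Omega;V)$ for some $p\ge4$, and let $\bU^0$ satisfy
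\eqref{U0}. Define $\eta$ by \eqref{eta} and suppose that $\eta\le\frac12$.

(i) We have
\[
\EE\Big(\max_{0\le l\le N}|u(t_l)-\bU^l|^2+k\sum_{l=1}^N|\nabla(u(t_l)-\bU^l)|^2\Big)
\le C\,|\ln\eta|^{-(p-1)} .
\]

(ii) Suppose that $K_1=0$ and that $\EE\exp(\gamma_0\|u_0\|^2)<\infty$ for some $\gamma_0>0$, as
is the case if $u_0\in V$ is deterministic. Then for every $\gamma\in(0,1)$,
\[
\EE\Big(\max_{0\le l\le N}|u(t_l)-\bU^l|^2+k\sum_{l=1}^N|\nabla(u(t_l)-\bU^l)|^2\Big)
\le C\,\eta^\gamma .
\]
\end{theorem}

\begin{proof}
For every $M>0$, Proposition \ref{weighted} and the bound $X\le CZ$ give
\begin{equation}\label{split}
\EE(X)\le C\exp(\epsilon M)\,\eta^\theta|\ln\eta|+C\,\EE\big(Z\,1_{\{Y_T>M\}}\big).
\end{equation}

(i) Since $Y_T\le Z$, the last expected value is at most $M^{1-p}\,\EE(Z^p)$. Take $M=|\ln\eta|$,
$\epsilon=\frac14$ and $\theta=\frac12$. The first term is then $C\eta^{1/4}|\ln\eta|$, which is
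at most $C|\ln\eta|^{1-p}$.

(ii) With $\alpha$ as in Lemma \ref{mom-u}, the last expected value is at most
$[Z]_2\,\PP(Y_T>M)^{1/2}\le C\exp(-\alpha M/2)$. Taking $M=\frac2\alpha|\ln\eta|$ in \eqref{split},
we obtain $\EE(X)\le C\eta^{\theta-2\epsilon/\alpha}|\ln\eta|+C\eta$. Choose $\theta$ and
$\epsilon$ such that $\theta-2\epsilon/\alpha>\gamma$.
\end{proof}

\subsection{Rates in terms of the pressure}
Some of the rates in \cite{BM2} are expressed through the pressure of the fully implicit time
scheme, which has played no role so far. This scheme is defined by $\bu^0=u_0$ and
\begin{equation}\label{time}
\bu^l-\bu^{l-1}+k\big[\nu A\bu^l+(\bu^l\cdot\nabla)\bu^l+\nabla\pi^l\big]=G(\bu^{l-1})\Delta_lW,
\qquad\dv\bu^l=0 .
\end{equation}
By \cite[Lemma 3.1]{CP}, for $u_0\in L^8(\Omega;V)$ it has an adapted solution, which satisfies
\begin{equation}\label{apriori}
\EE\sum_{l=1}^N\|\bu^l\|^2\big(k|A\bu^l|^2+\|\bu^l-\bu^{l-1}\|^2\big)\le C .
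\end{equation}
Set ${\mathcal P}_N:=\EE\big(k\sum_{l=1}^N|\nabla\pi^l|^2\big)$.

\begin{lemma}\label{pressure}
For $N$ large enough, $\sigma\le4k\,{\mathcal P}_N$.
\end{lemma}

\begin{proof}
We may assume that $\sigma>0$. Apply $I-\bP$ to \eqref{time}. Then \eqref{GN} and \eqref{apriori}
give
\[
\sigma_N:=\EE\Big(k\sum_l|(I-\bP)G(\bu^{l-1})|_Q^2\Big)
=\EE\sum_l|(I-\bP)G(\bu^{l-1})\Delta_lW|^2\le2k\,{\mathcal P}_N+Ck .
\]
So it suffices to show that $\sigma_N\to\sigma$. By (G1),
\[
|\sqrt{\sigma_N}-\sqrt\sigma|^2\le C\,\EE\Big(\Theta+\max_l|u(t_l)-\bu^l|^2\Big).
\]
The proof of Theorem \ref{main}(i) shows that this tends to $0$. Indeed, $(\bu^l)$ solves
\eqref{scheme} with $\VV_h=V$, $\bQ=\bP$, $h=0$ and the extra term
$k\,b(\bu^l-\bu^{l-1},\bu^l,\Phi)$ on the left. This term vanishes for $\Phi=\bu^l$, so Lemma
\ref{mom-U} is unchanged. In Lemma \ref{step} we now have $T_3=T_4=0$. The extra term takes the
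place of $T_3$, since it is bounded by
$\frac{\nu k}8\|\be^l\|^2+Ck\|\bu^l-\bu^{l-1}\|^2\|\bu^l\|^2$. By \eqref{apriori} it adds at most
$Ck$ to $\EE\sum_lr_l$. Hence Theorem \ref{main}(i) holds for $(\bu^l)$ with $\eta=k$.
\end{proof}

\begin{coro}\label{recover}
Let the assumptions on $G$, $u_0$ and $\bU^0$ in Theorem \ref{main} hold with $p=2^{q_0-1}$,
$q_0\ge3$. Define $\varphi$ in one of the following ways:
\begin{itemize}
\item[(a)] $\varphi=k+h^2+h^2\,{\mathcal P}_N$;
\item[(b)] $\varphi=k+h^2/k$;
\item[(c)] $\varphi=k+h^2$, if (G2) holds;
\item[(d)] $\varphi=k+h^2$, if $\VV_h\subset V$.
\end{itemize}
For $\varphi$ small enough, $\EE(X)\le C|\ln\varphi|^{-(2^{q_0-1}-1)}$. Under the assumptions of
Theorem \ref{main}(ii), $\EE(X)\le C\varphi^\gamma$ for every $\gamma\in(0,1)$.
\end{coro}

\begin{proof}
In each case $\eta\le C\varphi$ for small $\varphi$; in case (a) this is Lemma \ref{pressure}.
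Thus $\eta\le\frac12$ and $|\ln\eta|\ge\frac12|\ln\varphi|$ for small $\varphi$, and Theorem
\ref{main} applies.
\end{proof}

\begin{remark}\rm
Corollary \ref{recover} contains each of the strong convergence results of \cite[Section 7]{BM2}.

(i) For a multiplicative noise, Theorem 7.1 there has the exponent $2^{q_0-2}-\frac12$ in cases
(a)--(c), which is half of ours. Theorem 7.6 has the exponent $2^{q_0-1}-1$ in case (d).

(ii) For an additive noise, Theorem 7.3 gives $C\exp(-\gamma|\ln\varphi|^{1/2})$ in cases (a)--(c),
for $\gamma$ below a threshold. Any positive power of $\varphi$ is smaller than this for small
$\varphi$. Theorem 7.8 gives $C[(k+h^2)^{\gamma_1}+k^{\gamma}]$ in case (d), for
$\gamma_1<\kappa_0$ and $\gamma<\beta_0$, where $\kappa_0<1$ and $\beta_0<\frac12$ depend on the
data. It follows from our bound with exponent $\gamma_1$.

(iii) Corollaries 7.5 and 7.10 extend these two theorems to a random $u_0$ with an exponential
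moment. This case is included in Theorem \ref{main}(ii).
\end{remark}

\section{Appendix}

The following arguments are standard; we include them to keep the paper self-contained.

\subsection{Moments of the solution}
\begin{proof}[Proof of Lemma \ref{mom-u}]
It\^o's formula and the identity $b(u,u,Au)=0$ give
\begin{equation}\label{enstrophy}
\|u(T)\|^2+2\nu Y_T=\|u_0\|^2+\int_0^T|\nabla\bP G(u)|_Q^2\,ds+{\mathcal M}_T,
\end{equation}
where ${\mathcal M}_t:=2\int_0^t\big(\nabla u,\nabla\bP G(u)\,dW\big)$. By (G1),
\[
|\nabla\bP G(u)|_Q^2\le\Tr Q\,\big(K_0+K_1\|u\|^2\big),\qquad
\langle{\mathcal M}\rangle_T\le C\int_0^T\|u\|^2\big(K_0+K_1\|u\|^2\big)ds .
\]
The Burkholder-Davis-Gundy inequality and Theorem \ref{wp} show that the right hand side of
\eqref{enstrophy} belongs to $L^p(\Omega)$. Hence $\EE(Z_u^p)<\infty$.

If $K_1=0$, Poincar\'e's inequality gives $\frac\beta2\langle{\mathcal M}\rangle_T\le\nu Y_T$ for
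some constant $\beta>0$. Then \eqref{enstrophy} implies
\[
\nu Y_T\le\|u_0\|^2+C+\Big({\mathcal M}_T-\frac\beta2\langle{\mathcal M}\rangle_T\Big).
\]
Since $\EE\exp\big(\beta{\mathcal M}_T-\frac{\beta^2}2\langle{\mathcal M}\rangle_T\big)\le1$, the
Cauchy-Schwarz inequality yields $\EE\exp(\alpha Y_T)<\infty$ for
$\alpha=\frac\nu2\min(\beta,\gamma_0)$.
\end{proof}

\subsection{Moments of the scheme}
\begin{proof}[Proof of Lemma \ref{mom-U}]
Let $g_l:=G(\bU^{l-1})\Delta_lW$. Taking $\Phi=\bU^l$ in \eqref{scheme}, we get
\[
|\bU^l|^2+2\nu k\|\bU^l\|^2\le|\bU^{l-1}+g_l|^2=|\bU^{l-1}|^2+2(\bU^{l-1},g_l)+|g_l|^2 .
\]
Set $\Xi_n:=1+\max_{0\le l\le n}|\bU^l|^2+k\sum_{l=1}^n\|\bU^l\|^2$. The map $G$ has linear growth
in $\LL^2$, and $\Delta_lW$ is Gaussian and independent of $\cF_{t_{l-1}}$. Therefore
\[
\big[(\bU^{l-1},g_l)\big]_p\le C\sqrt k\,[\Xi_{l-1}]_p,\qquad
\big[|g_l|^2\big]_p\le Ck\,[\Xi_{l-1}]_p .
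\]
By induction, each $\Xi_n$ belongs to $L^p(\Omega)$. Sum the energy inequality over $l$, and apply
the Burkholder and Minkowski inequalities to the martingale $\sum_l(\bU^{l-1},g_l)$. This gives
\[
[\Xi_n]_p^2\le C[\Xi_0]_p^2+Ck\sum_{l=0}^{n-1}[\Xi_l]_p^2,\qquad n=1,\dots,N .
\]
The discrete Gronwall lemma and \eqref{U0} imply $[\Xi_N]_p\le C$, and Lemma \ref{mom-u} completes
the proof.
\end{proof}

\end{document}
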